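\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Ff}{\mathcal F}\newcommand{\Gg}{\mathcal G}\newcommand{\Oo}{\mathcal O}
\newcommand{\Pp}{\mathbb P}\newcommand{\Rr}{\mathbb R}\newcommand{\Cc}{\mathbb C}
\DeclareMathOperator{\mld}{mld}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}\DeclareMathOperator{\dlog}{dlog}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Minimal log discrepancies of foliations via leaves, and unboundedness of Fano foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study conjectures of Liu, Meng, and Xie on foliations in arbitrary dimension. We show that the ascending chain condition (ACC) for minimal log discrepancies (mlds) of algebraically integrable foliations of rank $r$ is equivalent to Shokurov's ACC conjecture in dimension $r$. For a locally free foliation on a normal variety, we show that the mld at a point equals the mld on the orbit through that point. This gives the ACC, the uniform boundedness of mlds, and the local index theorem for locally free foliations of rank at most $3$. We also determine the ranks in which Fano foliations are bounded.
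\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\Cc$.

Y.-A. Chen \cite{Che23} proved the ACC for mlds of foliated surfaces. Liu, Meng, and Xie \cite{LMX} computed these mlds, bounded the divisors computing them, and proved a local index theorem. They conjectured that the ACC, the bound on computing divisors, and the index theorem hold in every dimension \cite[Conjectures 5.7, 5.8, 5.2]{LMX}.

Their proofs use the classification of foliated surface singularities to reach a germ with a single invariant curve, on which the mld is computed \cite[Theorem 4.1]{LMX}. We carry out such a reduction, with no classification, for two classes of foliations. In both cases the dimension of the ambient variety disappears and only the rank remains. We do not settle the conjectures for arbitrary foliations; see Section \ref{sec:open}.

\smallskip
\noindent\textbf{Algebraically integrable foliations}. For $\Gamma\subset[0,1]$, let $M(r,\Gamma)$ consist of $0$ and the mlds at closed points of lc pairs of dimension at most $r$ with coefficients in $\Gamma$. Put
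$$D(\Gamma):=\{1\}\cup\Big(\Big\{\frac{m-1+\sum n_i\gamma_i}{m}\ \Big|\ m\in\mathbb N^+,\ n_i\in\mathbb N,\ \gamma_i\in\Gamma\Big\}\cap[0,1]\Big).$$

\begin{thm}\label{thm:ai}
Let $(X\ni x,\Ff,B)$ be an lc foliated germ such that $\Ff$ is algebraically integrable of rank $r$ and $B\in\Gamma$. Then $\mld(X\ni x,\Ff,B)$ is the infimum of a subset of $M(r,D(\Gamma))$. It is also the infimum of a subset of $M(r+1,\Gamma\cup\{1\})$.
\end{thm}

\begin{cor}\label{cor:ai}
Let $r$ be a positive integer. The ACC conjecture for mlds holds for algebraically integrable foliations of rank $r$, uniformly in the dimension, if and only if it holds for usual pairs of dimension $r$.
\end{cor}

The latter conjecture is known for $r\le2$ \cite{Ale93}. The closest earlier result is the ACC for lc thresholds of algebraically integrable foliations \cite{DLM23}, and like that paper we start from the models of \cite{ACSS21,CHLX23}. Only the step from $r+1$ to $r$ uses the recent preprints \cite{Lan26,PIA26}.

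\smallskip
\noindent\textbf{Locally free foliations}. Our second class allows transcendental leaves. The \emph{orbit} of $\Ff$ through $x$ is the analytic germ swept out from $x$ by the flows of the vector fields in $\Ff$. It is smooth and has dimension at most the rank of $\Ff$, however singular $X$ and $\Ff$ are.

\begin{thm}\label{thm:orbit}
Let $(X\ni x,\Ff,B)$ be an lc foliated germ such that $\Ff$ is locally free, and let $L$ be the orbit through $x$. Then every component of $B$ is Cartier near $x$ and does not contain $L$, and
$$\mld(X\ni x,\Ff,B)=\mld(L\ni x,B|_L).$$
The right-hand side is understood to be $0$ when $L=\{x\}$.
\end{thm}

For rank $1$, compare the local descriptions in \cite{MP13}. Combining Theorem \ref{thm:orbit} with Kawakita's work on smooth threefolds \cite{Kaw23}, we obtain the three conjectures above in the following case.

\begin{thm}\label{thm:three}
Let $\Gamma\subset[0,1]$ be a DCC set. Consider all lc foliated germs $(X\ni x,\Ff,B)$, of any dimension, such that $B\in\Gamma$, $\Ff$ is locally free, and the orbit through $x$ has dimension at most $3$. The last condition is automatic if $\Ff$ has rank at most $3$.
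\begin{enumerate}
\item Their mlds satisfy the ACC.
\item There is an integer $l$ depending only on $\Gamma$ such that each mld is computed by a prime divisor $E$ with $a(E,\Ff,0)\le l$.
\item If $\Gamma\subset\mathbb Q$ and the mld equals $a$, then $I(K_\Ff+B)$ is Cartier near $x$ for a positive integer $I$ depending only on $a$ and $\Gamma$.
\end{enumerate}
\end{thm}

\smallskip
\noindent\textbf{Fano foliations}. A foliation is \emph{Fano} if $-K_\Ff$ is ample. Following a problem of Araujo, \cite[Conjecture 5.6]{LMX} predicts that Fano foliations on smooth projective varieties of fixed dimension are bounded. In fact every foliation lies below a Fano foliation.

\begin{thm}\label{thm:lift}
Let $\Gg$ be a foliation of rank $k\ge0$ on a smooth projective variety $Y$ of positive dimension. Then there are a $\Pp^3$-bundle $\pi:X\to Y$ and a Fano foliation $\Ff$ of rank $k+2$ on $X$ such that $d\pi(\Ff)=\pi^*\Gg$ generically. If $\Gg$ is algebraically integrable, then so is $\Ff$.
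\end{thm}

\begin{thm}\label{thm:fano}
Fano foliations of rank $r$ on smooth projective varieties of dimension $d$ are bounded if and only if $r\in\{1,d\}$. If $2\le r\le d-1$, then the lc ones are already unbounded. If moreover $d\ge4$, then the varieties carrying a Fano foliation of rank $r$ are not birationally bounded.
\end{thm}

These examples are modelled on the del Pezzo foliations on projective bundles of Araujo and Druel \cite[Section 9]{AD13}. Their constructions already contain unbounded families, and include foliations tangent to the fibers over an arbitrary base. The new point in Theorem \ref{thm:lift} is that $\Gg$ is arbitrary.

\smallskip
\noindent\textit{Sketch of the paper}. Section \ref{sec:pre} fixes notation and states the results we quote. Section \ref{sec:leaves} compares discrepancies of a foliation with discrepancies on its leaves. Section \ref{sec:proofs} proves the main theorems, and Section \ref{sec:open} describes what remains open.

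\section{Preliminaries}\label{sec:pre}

We follow \cite{Kol13} for pairs and \cite{LMX} for foliations.

\subsection{Foliations}

\begin{defn}
A \emph{foliated germ} $(X\ni x,\Ff,B)$ consists of a normal variety $X$, a closed point $x$, a foliation $\Ff\subset T_X$, and an $\Rr$-divisor $B\ge0$ such that $K_\Ff+B$ is $\Rr$-Cartier. For a prime divisor $E$ over $X$, let $a(E,\Ff,B)$ be its discrepancy. Put $\epsilon(E)=0$ if $E$ is invariant and $\epsilon(E)=1$ otherwise, and put
$$A(E,\Ff,B):=a(E,\Ff,B)+\epsilon(E).$$
The germ is \emph{lc} if, after shrinking $X$, all these numbers are non-negative. Its \emph{mld} is their infimum over the divisors \emph{over $x$}, that is, with center $x$. We omit $B$ when $B=0$, and write $A(E,X,B)$ when $\Ff=T_X$. For the zero foliation $A(E,0)=0$.
\end{defn}

\begin{lem}\label{lem:formula}
Let $\Ff$ have rank $r$, let $\xi$ be a non-zero rational section of $\bigwedge^r\Ff$, and choose $K_\Ff=-\Div\xi$. For every prime divisor $E$ over $X$,
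$$A(E,\Ff,B)+\ord_E(K_\Ff+B)=\max_{f_1,\dots,f_r}\big(-\ord_E\,\xi(\dlog f_1,\dots,\dlog f_r)\big).$$
Here the $f_i$ may range either over non-zero rational functions, or over non-zero meromorphic germs at a general point of $E$.
\end{lem}

\begin{proof}
Let $Y$ be a smooth model containing $E$. At a general point of $E$, the sheaf $\Ff_Y\cap T_Y(-\log E)$ is a subbundle of $T_Y(-\log E)$ with determinant $\Oo_Y(-K_{\Ff_Y}-\epsilon(E)E)$. The left-hand side is minus the order of $\xi$ as a section of this determinant. The lemma follows because the forms $\dlog f$ generate $\Omega^1_Y(\log E)$.
\end{proof}

\begin{rem}\label{rem:analytic}
A divisor over $x$ appears on the normalized blow-up of an $\mathfrak m_x$-primary ideal. The algebraic and analytic local rings have the same such ideals. Hence the divisors over $x$ and their discrepancies are the same in both categories.
\end{rem}

\subsection{Usual pairs}

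An \emph{$\Rr$-ideal} is a formal product $\mathfrak a=\prod\mathfrak a_i^{b_i}$ of non-zero ideals with $b_i\ge0$.

\begin{thm}[{\cite{EMY03,EM04}}]\label{thm:emy}
Let $S$ be a smooth divisor through a closed point $p$ of a smooth variety $V$. Let $\mathfrak a$ be an $\Rr$-ideal whose factors do not vanish on $S$. Then $\mld(V\ni p,S,\mathfrak a)=\mld(S\ni p,\mathfrak a|_S)$.
\end{thm}

\begin{thm}[{\cite{Lan26,PIA26}}]\label{thm:pia}
Let $(V,\Delta)$ be a dlt pair, $S$ a component of $\lfloor\Delta\rfloor$, and $K_S+\Delta_S=(K_V+\Delta)|_S$. Then $\mld(V\ni p,\Delta)=\mld(S\ni p,\Delta_S)$ for every closed point $p\in S$.
\end{thm}

Here \cite{Lan26} proves the lower semicontinuity of mlds, and \cite{PIA26} deduces the equality from it.

\begin{thm}[{\cite{Kaw23}; \cite{Ale93,HL23} for surfaces}]\label{thm:kaw}
Let $\Gamma\subset[0,1]$ be a DCC set and let $1\le s\le3$. Consider the $\Rr$-ideals $\mathfrak a$ on $\mathbb A^s$ with exponents in $\Gamma$ which are lc at $0$. The numbers $\mld(\mathbb A^s\ni0,\mathfrak a)$ satisfy the ACC. Each is computed by a divisor $Q$ with $A(Q,\mathbb A^s)\le l$, where $l$ depends only on $\Gamma$.
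\end{thm}

We will apply Theorem \ref{thm:emy} in the following form.

\begin{lem}\label{lem:jac}
Let $h_i(t,y)$ be holomorphic germs at $0\in\Cc\times\Cc^s$ with $h_i(0,y)\neq0$, and let $b_i\ge0$. Suppose that
$$\mu:=\mld\Big(\Cc^s\ni0,\sum b_i\Div h_i(0,y)\Big)\ge0.$$
Let $\Phi(t,u)=(t,y(t,u))$ be a holomorphic germ from $\Cc\times\Cc^s$ to itself with $y(0,u)=0$ and $J:=\det(\partial y/\partial u)\neq0$. Then
$$\ord_tJ-\sum b_i\ord_t(h_i\circ\Phi)\ge\mu.$$
\end{lem}

\begin{proof}
Let $V=\Cc\times\Cc^s$ and $\Delta=\{t=0\}+\sum b_i\Div h_i$. For a given divisor over $0$ and $n\gg0$, the function $h_i$ and the algebraic ideal $(h_i)+\mathfrak m^n$ have the same order along it. Enlarging the ideals does not decrease the mld on $\{t=0\}$. So Theorem \ref{thm:emy} gives $\mld(V\ni0,\Delta)\ge\mu$. In particular $(V,\Delta)$ is lc near $0$.

Take a log resolution $g:V'\to V$ of $\Delta$ and $\mathfrak m$. Write
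$$K_{V'}+\sum E_j=g^*(K_V+\Delta)+\sum A_jE_j,\qquad A_j\ge0,$$
where $\sum E_j$ consists of the exceptional divisors and the strict transform of $\operatorname{Supp}\Delta$. Near a general point of $\{t=0\}$, the map $\Phi$ lifts to $V'$, and logarithmic forms pull back to logarithmic forms. The left-hand side of the desired inequality is the coefficient of $\{t=0\}$ in $K_V+\{t=0\}-\Phi^*(K_V+\Delta)$. It is therefore at least $\sum A_j\ord_tE_j$. Since $\Phi$ contracts $\{t=0\}$ to $0$, some $E_j$ over $0$ has $\ord_tE_j\ge1$, and for this divisor $A_j\ge\mu$.
\end{proof}

\section{Leaves of foliations}\label{sec:leaves}

\subsection{Algebraically integrable foliations}

\begin{thm}[{\cite{ACSS21,CHLX23}; see also \cite{DLM23}}]\label{thm:acss}
Let $(X,\Ff,B)$ be lc and algebraically integrable. There is a projective birational morphism $\pi:X'\to X$, with $X'$ normal, such that:
\begin{enumerate}
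\item $\Ff':=\pi^{-1}\Ff$ is induced by an equidimensional morphism $f:X'\to Z$ to a smooth variety, with irreducible general fiber;
\item $K_{\Ff'}+B'=\pi^*(K_\Ff+B)$, where $B'$ is the sum of $\pi^{-1}_*B$ and the non-invariant exceptional prime divisors.
\end{enumerate}
\end{thm}

The base of such a model can be blown up freely.

\begin{lem}\label{lem:base}
In Theorem \ref{thm:acss}, let $Z'\to Z$ be a projective birational morphism with $Z'$ smooth. Let $X''$ be the normalization of the main component of $X'\times_ZZ'$. Then $X''\to X$ and $X''\to Z'$ also satisfy (1) and (2).
\end{lem}

\begin{proof}
Let $r$ be the rank and let $g:X''\to X'$ be the induced morphism. The fibers of $X''\to Z'$ map finitely to fibers of $f$, which gives (1).

Let $S$ be a $g$-exceptional prime divisor. It is vertical over $Z'$, hence invariant. For (2) we must show that $a(S,\Ff',B')=0$. By equidimensionality, $S$ dominates a divisor $P_S\subset Z'$. A general fiber of $S\to P_S$ has dimension $r$ and maps finitely to $X'$. So we may choose regular functions $y_1,\dots,y_r$ near the generic point of $g(S)$ whose differentials are independent along such a fiber.

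At a general point of $S$ these fibers are the leaves of $\Ff'':=g^{-1}\Ff'$. Thus $dy_1\wedge\dots\wedge dy_r$ generates $\Oo(K_{\Ff''})$ there. On $X'$ the same form gives a regular section of $\Oo(K_{\Ff'})$, whose divisor is some $D\ge0$. Hence
$$a(S,\Ff',B')=-\ord_S(D+B')\le0.$$
The opposite inequality holds because $(X',\Ff',B')$ is lc.
\end{proof}

\begin{lem}\label{lem:pair}
In Theorem \ref{thm:acss}, let $P\subset Z$ be a prime divisor and $\Sigma:=f^{-1}(P)_{\rm red}$. After shrinking $Z$ around the generic point of $P$, the pair $(X',B'+\Sigma)$ is lc, and
$$A(E,X',B'+\Sigma)=A(E,\Ff,B)$$
for every prime divisor $E$ whose center on $X'$ dominates $P$ or $Z$.
\end{lem}

\begin{proof}
Let $V\to X'$ be any normal birational model and $h:V\to Z$ the induced morphism. After shrinking $Z$, a local computation at general points of prime divisors gives the usual formula
$$K_{\Ff_V}=K_V+h^{-1}(P)_{\rm red}-h^*(K_Z+P).$$
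Apply it to $X'$ and to a model containing $E$. It shows that $K_{X'}+B'+\Sigma$ is $\Rr$-Cartier. If $E$ dominates $Z$, then $\epsilon(E)=1$ and the two discrepancies agree. If $E$ dominates $P$, then $\epsilon(E)=0$ and $a(E,\Ff,B)=a(E,X',B'+\Sigma)+1$. This proves the equality. Applying it to the divisors of a log resolution and shrinking $Z$, we see that the pair is lc.
\end{proof}

\subsection{Locally free foliations}

In this subsection $\Ff$ is locally free of rank $r$, and $s$ is the rank of the evaluation map $\Ff_x\to(\mathfrak m_x/\mathfrak m_x^2)^\vee$. The following splitting is classical \cite{Ros63,Nag66}.

\begin{lem}\label{lem:split}
There are a normal algebraic germ $Z\ni z$, a locally free foliation $\Gg$ of rank $r-s$ on $Z$, and an analytic isomorphism
$$(X\ni x,\Ff)\cong(Z\times L\ni(z,0),\ \Gg\boxplus T_L),\qquad L=(\Cc^s,0).$$
Every section of $\Gg$ preserves $\mathfrak m_z$. In particular the orbit through $x$ is $\{z\}\times L$.
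\end{lem}

\begin{proof}
If $s>0$, choose $y\in\mathfrak m_x$ and $\partial\in\Ff_x$ with $\partial y=1$. The flow of $\partial$ identifies $X$ with $X_1\times(\Cc,0)$, where $X_1=\{y=0\}$ \cite{Ros63}. So $X_1$ is normal. The flow is tangent to the leaves, so it preserves the saturated sheaf $\Ff$. Hence $\Ff=\Ff_1\boxplus T_\Cc$, where $\Ff_1=(\Ff\cap\ker dy)|_{X_1}$. This is an algebraic and locally free foliation whose evaluation map has rank $s-1$. We conclude by induction.
\end{proof}

\begin{lem}\label{lem:place}
If $\dim Z>0$, then there is a prime divisor $P_0$ over $z$ with $A(P_0,\Gg)\le0$.
\end{lem}

\begin{proof}
Let $P_0$ be a component of the preimage of $z$ on the normalized blow-up of $\mathfrak m_z$. The sections of $\Gg$ preserve $\mathfrak m_z$. They therefore lift to the blow-up and to its normalization \cite{Sei66}, and they are tangent to $P_0$. Apply Lemma \ref{lem:formula} to the wedge product of a basis of $\Gg$.
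\end{proof}

In the next two lemmas, assume that $\dim Z>0$ and $s>0$. The first passes from divisors over the factors to divisors over $x$.

\begin{lem}\label{lem:up}
Let $P$ be a prime divisor over $z$ and $Q$ a prime divisor over $0\in L$. For each positive integer $N$ there is a prime divisor $E_N$ over $x$ such that:
\begin{enumerate}
\item $A(E_N,\Ff)=N\,A(P,\Gg)+A(Q,L)$;
\item if $h\in\Oo_{X,x}$ vanishes on $L$, then $\ord_{E_N}h\ge N$;
\item if $h|_L\neq0$ and $N>\ord_Q(h|_L)$, then $\ord_{E_N}h=\ord_Q(h|_L)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose smooth models $Z'\supset P$ and $L'\supset Q$. Let $E_N$ be the monomial divisor over $Z'\times L'$ with weight $N$ along $P\times L'$ and weight $1$ along $Z'\times Q$. Its center on $X$ is $x$, and it is algebraic by Remark \ref{rem:analytic}.

At a general point of $P\times Q$, the sheaf
$$\big(\Gg_{Z'}\cap T_{Z'}(-\log P)\big)\boxplus T_{L'}(-\log Q)$$
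is a subbundle of the logarithmic tangent bundle. A toric blow-up is log \'etale, so this remains true after extracting $E_N$. Comparing determinants, as in Lemma \ref{lem:formula}, gives (1). The restriction of $h$ to $P\times L'$ is the pullback of $h|_L$, which gives (2) and (3).
\end{proof}

The second lemma goes in the opposite direction.

\begin{lem}\label{lem:down}
Suppose that $A(P,\Gg)\ge0$ for every prime divisor $P$ over $z$. Let $B=\sum b_i\Div h_i$, where $b_i\ge0$, $h_i\in\Oo_{X,x}$, and $h_i|_L\neq0$. Suppose that $\mu:=\mld(L\ni0,B|_L)\ge0$. Then $A(E,\Ff,B)\ge\mu$ for every prime divisor $E$ over $x$.
\end{lem}

\begin{proof}
Let $Y$ be a smooth model containing $E$. Near $E$, write the map to $X$ as $(\psi,y):Y\to Z\times L$.

\smallskip
\noindent\textbf{Step 1}. We show that $w:=\ord_E\circ\,\psi^*$ equals $m\ord_P$ on $\Cc(Z)$, for a prime divisor $P$ over $z$ and an integer $m\ge1$.

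The map $\psi$ is generically a submersion, so $w$ is an integer-valued valuation with center $z$. Fix a non-zero rational form $\Omega$ of top degree on $Z$. Start with a resolution $Z_0\to Z$. If the center of $w$ on $Z_j$ has codimension at least $2$, blow it up near its generic point to obtain $Z_{j+1}$.

Let $k_j$ be the value of $w$ on the divisor of $\Omega$ on $Z_j$. Each blow-up gives $k_{j+1}\ge k_j+1$. On the other hand, $\psi$ lifts to $Z_j$ at general points of $E$, so $k_j\le\ord_E\psi^*\Omega<\infty$. The process therefore stops, and the last center is the required divisor $P$.

\smallskip
\noindent\textbf{Step 2}. We bound $A(E,\Ff)$ from below by the order of a Jacobian.

Let $\mathcal H=\ker d\psi$ be the pullback to $Y$ of the foliation $0\boxplus T_L$. If $E$ were not $\mathcal H$-invariant, the leaves meeting $E$ would cover an open set on which $\psi$ is constant. This is impossible since $\dim Z>0$. So at a general point of $E$ there are coordinates $(t,u_1,\dots,u_s,v)$ such that $E=\{t=0\}$ and $\psi$ does not depend on $u$.

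Put $J:=\det(\partial y/\partial u)$. Then
$$\partial_{y_1}\wedge\dots\wedge\partial_{y_s}=J^{-1}\,\partial_{u_1}\wedge\dots\wedge\partial_{u_s}.$$
Let $\eta$ generate $\det\Gg$, so that $\xi:=\partial_{y_1}\wedge\dots\wedge\partial_{y_s}\wedge\eta$ generates $\det\Ff$. Choose $f_{s+1},\dots,f_r\in\Cc(Z)$ attaining the maximum in Lemma \ref{lem:formula} for $P$ and $\eta$. Put $f_j:=1+u_j$ for $j\le s$.

The fields $\partial_{y_i}$ kill $f_{s+1},\dots,f_r$, so the determinant $\xi(\dlog f_1,\dots,\dlog f_r)$ is block triangular. Lemma \ref{lem:formula} gives
$$A(E,\Ff)\ge\ord_EJ+m\,A(P,\Gg)\ge\ord_EJ.$$

\smallskip
\noindent\textbf{Step 3}. Since the point of $E$ is general, $J$ and the $h_i$ are powers of $t$ times units near it. Restrict to $\{v=0\}$, and put $\gamma(t):=\psi(t,0,0)$, so that $\gamma(0)=z$. Apply Lemma \ref{lem:jac} to the functions $h_i(\gamma(t),y)$ and to the map $(t,u)\mapsto(t,y(t,u,0))$. We get $\ord_EJ-\ord_EB\ge\mu$. Together with Step 2, this proves the lemma.
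\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{Algebraically integrable foliations}

\begin{proof}[Proof of Theorem \ref{thm:ai}]
We may assume that $r<\dim X$ and that $(X,\Ff,B)$ is lc. Let $E$ be a prime divisor over $x$. It suffices to find
$$b\in M(r,D(\Gamma))\cap M(r+1,\Gamma\cup\{1\})$$
such that
\begin{equation}\label{eq:sandwich}
\mld(X\ni x,\Ff,B)\le b\le A(E,\Ff,B).
\end{equation}

Take $f:X'\to Z$ as in Theorem \ref{thm:acss}. We first arrange that $E$ dominates a prime divisor $P\subset Z$.

Suppose that $E$ dominates $Z$. Let $P$ be a component of a general very ample divisor on $Z$. On a log resolution containing $E$, blow up a component of the intersection of $E$ with the pullback of $P$. The new divisor lies over $x$ and dominates $P$. By Lemma \ref{lem:pair} it has the same value of $A(\cdot,\Ff,B)$ as $E$, so we may replace $E$ by it.

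If $E$ does not dominate $Z$, then $\ord_E$ restricts to a multiple of a divisorial valuation of $\Cc(Z)$. By Lemma \ref{lem:base}, we may assume that its center is a divisor $P\subset Z$.

Now shrink $Z$ as in Lemma \ref{lem:pair}, and let $(V,\Delta)$ be a dlt modification of $(X',B'+\Sigma)$. Then $\Delta\in\Gamma\cup\{1\}$, and every component of the preimage of $P$ lies in $\lfloor\Delta\rfloor$. The center $C$ of $E$ on $V$ dominates $P$. So it is contained in a component $S$ of $\lfloor\Delta\rfloor$ whose image is dense in $P$.

Let $b$ be the mld of $(V,\Delta)$ at the generic point of $C$. Every divisor with center $C$ lies over $x$ and dominates $P$. Hence \eqref{eq:sandwich} follows from Lemma \ref{lem:pair}.

Since $\dim C\ge\dim Z-1$, the codimension of $C$ is at most $r+1$ in $V$ and at most $r$ in $S$. Cutting $V$ by $\dim C$ general hyperplanes gives $b\in M(r+1,\Gamma\cup\{1\})$.

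If $C=S$, then $b=0$ and we are done. Otherwise write $K_S+\Delta_S=(K_V+\Delta)|_S$, so that $\Delta_S\in D(\Gamma)$ by adjunction. For either pair, the mld at a general closed point of $C$ exceeds the mld at its generic point by $\dim C$ \cite{Amb99}. By Theorem \ref{thm:pia}, $b$ is the mld of $(S,\Delta_S)$ at the generic point of $C$. Cutting $S$ by $\dim C$ general hyperplanes gives $b\in M(r,D(\Gamma))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ai}]
One implication is the case $\Ff=T_X$. Conversely, the ACC in dimension $r$ implies it in lower dimensions, by taking products with affine space. If $\Gamma$ satisfies the DCC, then so does $D(\Gamma)$ \cite{MP04}. Thus $M(r,D(\Gamma))$ satisfies the ACC.

Suppose that $a_1<a_2<\cdots$ are mlds of algebraically integrable germs of rank $r$ with coefficients in $\Gamma$. By Theorem \ref{thm:ai} there are $b_i\in M(r,D(\Gamma))$ with $a_i\le b_i<a_{i+1}$. These increase strictly, a contradiction.
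\end{proof}

\subsection{Locally free foliations}

\begin{proof}[Proof of Theorem \ref{thm:orbit}]
Use the splitting of Lemma \ref{lem:split}. If $\dim Z=0$, then $X=L$ and $\Ff=T_X$, and there is nothing to prove. So assume that $\dim Z>0$, and take $P_0$ as in Lemma \ref{lem:place}.

Since $K_\Ff$ is Cartier, $B$ is $\Rr$-Cartier. Near $x$ it is therefore a non-negative combination of effective Cartier divisors. If $s=0$, then
$$0\le A(P_0,\Ff,B)\le-\ord_{P_0}B.$$
So $B=0$ near $x$ and the mld is $0$.

Assume that $s>0$. For every $P$ over $z$, Lemma \ref{lem:up}(1) and log canonicity give $N\,A(P,\Gg)+A(Q,L)\ge0$ for all $N$. Hence $A(P,\Gg)\ge0$, and in particular $A(P_0,\Gg)=0$.

From now on, form the divisors $E_N$ with $P=P_0$. If $\operatorname{Supp}B$ contained $L$, then $A(E_N,\Ff,B)$ would tend to $-\infty$ by Lemma \ref{lem:up}(2). So no component of $B$ contains $L$. By the Ramanujam--Samuel theorem \cite[21.14.1]{EGA}, applied to the smooth projection $Z\times L\to Z$, every component of $B$ is Cartier at $x$.

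Write $B=\sum b_i\Div h_i$. For every $Q$ over $0\in L$ and $N\gg0$, Lemma \ref{lem:up} gives
\begin{equation}\label{eq:lift}
A(E_N,\Ff)=A(Q,L),\qquad A(E_N,\Ff,B)=A(Q,L,B|_L).
\end{equation}
Thus $0\le\mld(X\ni x,\Ff,B)\le\mld(L\ni x,B|_L)$. The reverse inequality is Lemma \ref{lem:down}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
If $s=0$, then $B=0$ near $x$ and the mld is $0$. It is computed by $P_0$, and $a(P_0,\Ff,0)\le0$.

Assume that $1\le s\le3$. By Theorem \ref{thm:orbit}, near $x$ we have $B=\sum b_i\Div h_i$ with $0<b_i\in\Gamma$, $h_i\in\mathfrak m_x$, and $h_i|_L\neq0$. Put
$$\mathfrak a:=\prod\big((h_i|_L)+\mathfrak m^n\big)^{b_i}.$$
This is an algebraic $\Rr$-ideal on $\mathbb A^s$. For every $Q$ over $0$ we have $A(Q,L,\mathfrak a)\ge A(Q,L,B|_L)$, with equality for a given $Q$ when $n\gg0$. The mld of $(L,B|_L)$ is attained on a log resolution. So for $n\gg0$ the two mlds agree, and any divisor computing the mld of $\mathfrak a$ also computes that of $B|_L$.

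Now (1) follows from Theorems \ref{thm:orbit} and \ref{thm:kaw}. Theorem \ref{thm:kaw} also gives a divisor $Q$ computing $\mld(L\ni x,B|_L)$ with $A(Q,L)\le l$. For (2), take $E=Q$ if $X=L$, and otherwise take $E=E_N$ as in \eqref{eq:lift}.

For (3), put $n_i:=\ord_Q(h_i|_L)\ge1$. Then
$$\sum n_ib_i=A(Q,L)-a\in\{1-a,\dots,l-a\}.$$
A real number has only finitely many expressions as a sum of positive elements of a DCC set. Hence the $b_i$ lie in a finite set depending only on $a$ and $\Gamma$. Since $K_\Ff$ is Cartier, any common denominator $I$ of this set works.
\end{proof}

\subsection{Fano foliations}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
Put $e=0$ if $k=0$ and $e=1$ otherwise. Let $H$ be very ample on $Y$, and let $D=\{\sigma=0\}$ be a general member of $|H|$. If $k>0$, then no component of $D$ is $\Gg$-invariant. For $m\gg0$ the divisors
$$L_0=(2m+1)H,\quad L_1=(m+1)H,\quad L_2=H,\quad L_3=(m-e)H-K_\Gg$$
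are ample. So the tautological class $\zeta$ of $X:=\Pp(\bigoplus\Oo_Y(L_i))$ is ample.

Let $x_i\in H^0(X,\zeta-\pi^*L_i)$ be the fiber coordinates. Both $q:=x_1^2+x_0x_2$ and $(\sigma^mx_0)^2$ are sections of $2\zeta-2\pi^*L_1$. Let
$$\varphi:=\frac{q}{(\sigma^mx_0)^2},\qquad \Ff:=\pi^{-1}\Gg\cap\ker d\varphi.$$
The function $\varphi$ is non-constant on general fibers. Hence $\Ff$ is a foliation of rank $k+2$ which projects onto $\Gg$. It is algebraically integrable if $\Gg$ is.

Let $\theta$ be the restriction of $\dlog\varphi$ to $\pi^{-1}\Gg$. Its restriction to $T_{X/Y}$ is
$$\frac{2x_0x_1\,dx_1+x_0^2\,dx_2-(2x_1^2+x_0x_2)\,dx_0}{x_0\,q},$$
and the numerator vanishes only on $\{x_0=x_1=0\}$. So $\theta$ has no divisorial zeros. It has simple poles along $\{q=0\}$ and $\{x_0=0\}$, a simple pole along $\pi^*D$ exactly when $e=1$, and no other poles. Therefore
$$K_\Ff=K_{X/Y}+\pi^*K_\Gg+(2\zeta-2\pi^*L_1)+(\zeta-\pi^*L_0)+e\,\pi^*H.$$
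Substituting $K_{X/Y}=-4\zeta+\pi^*\sum L_i$ gives $K_\Ff=-\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fano}]
For $r=d$, smooth Fano varieties of dimension $d$ are bounded \cite{KMM92}. For $r=1<d$, the tangent bundle contains an ample line bundle. By \cite{Wah83}, $X=\Pp^d$ and $\Ff\cong\Oo(1)$, so $\Ff$ is the foliation by the lines through a point.

Let $2\le r\le d-1$ and $c:=d-r$. For $n\ge1$, let
$$X_n:=\Pp\big(\Oo_{\Pp^1}(n)\oplus\Oo_{\Pp^1}^{\oplus(d-1)}\big).$$
Denote its tautological class by $\zeta$ and its fiber coordinates by $x_0,\dots,x_{d-1}$. Let $R=\{\sigma=0\}$ be a torus-invariant fiber. Let $\Ff_n$ be induced by the rational map $(\sigma^nx_0:x_1:\dots:x_c)$ to $\Pp^c$.

This foliation is defined by the torus-invariant form $\bigwedge_{i=1}^c\dlog(x_i/\sigma^nx_0)$. The form has simple poles along $R$ and along $\{x_i=0\}$ for $0\le i\le c$, and it has no other divisorial poles or zeros. Hence
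$$-K_{\Ff_n}=-K_{X_n}-R-\sum_{i=0}^c\{x_i=0\}=(r-1)\zeta+R,$$
which is ample.

Let $\Delta$ be the sum of the remaining toric divisors. Let $\xi$ be the wedge product of a basis of the torus-invariant vector fields in $\Ff_n$. Then $\Div\xi=\Delta$. For suitable characters $\chi_i$, the function $\xi(\dlog\chi_1,\dots,\dlog\chi_r)$ is a non-zero constant. By Lemma \ref{lem:formula}, $(X_n,\Ff_n,\Delta)$ is lc, and hence so is $\Ff_n$. Since $h^0(T_{X_n})\ge n$, the varieties $X_n$ are unbounded.

Finally let $d\ge4$. Take $Y=C\times\Pp^{d-4}$, where $C$ is a smooth projective curve of genus $g$. Let $\Gg$ be induced by a dominant rational map $Y\dashrightarrow\Pp^{d-r-1}$, so that it has rank $r-2$. Theorem \ref{thm:lift} gives a Fano foliation of rank $r$ on a smooth projective variety $X$ of dimension $d$ with $h^1(\Oo_X)=g$. The irregularity is bounded in a birationally bounded family, while $g$ is arbitrary.
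\end{proof}

\section{A conjecture for arbitrary foliations}\label{sec:open}

Theorems \ref{thm:ai} and \ref{thm:orbit} suggest that foliations have no mlds beyond those of usual pairs.

\begin{conj}\label{conj}
Theorem \ref{thm:ai} holds without the assumption that $\Ff$ is algebraically integrable.
\end{conj}

This would reduce \cite[Conjecture 5.7]{LMX} entirely to Shokurov's conjecture. Both of our proofs take an arc through a general point of a divisor and sweep it out by leaves to obtain a variety of dimension at most $r+1$. In the first proof this variety exists because the leaves are algebraic. In the second it comes from the flows of vector fields. We do not know how to construct it for a transcendental foliation that is not locally free, and Conjecture \ref{conj} is not proved here in that case.

\end{document}
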